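\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\consti}{\mathbf{i}}

\begin{document}

\title[Projective orbi-conifold transitions]{Projective orbi-conifold transitions of Schoen's threefold and their mirrors}
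\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the generalized conifolds that are birational to Schoen's Calabi-Yau threefold and have no rational curve of singularities. To each we attach a projective orbifolded conifold degeneration of Schoen's threefold. The first is smoothable exactly when the second has a projective crepant resolution, and the smoothing and the resolution then satisfy genus zero mirror symmetry in all parameters. The configurations of conifold points that Lau obtained from reflexive polygons are special cases.
\end{abstract}

\maketitle

\section{Introduction}

Morrison \cite{Mo} conjectured that mirror symmetry reverses geometric transitions of Calabi-Yau threefolds, exchanging smoothings with resolutions. Beyond the node, the basic local example is the pair
$$G_{k,l}=\{xy=z^kw^l\},\qquad O_{k,l}=\{u_1v_1=t^k,\ u_2v_2=t^l\}\qquad (k,l\geq1).$$
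Aganagic-Karch-L\"ust-Miemiec \cite{AKLM} proposed that these are mirror, and Kanazawa-Lau \cite{KL} confirmed it by the SYZ construction.

Compact examples come from Schoen's threefold \cite{Sch}, the fiber product of two rational elliptic surfaces. Casta\~no-Bernard and Matessi \cite{CM} constructed conifold transitions of it by affine geometry. Lau \cite{Lau} extended their method. He attached to each pair of reflexive polygons two spaces, with points $O_{k,l}$ and $G_{k,l}$ respectively, whose resolutions and smoothings are exchanged by the discrete Legendre transform. His singular spaces are topological.

Three questions remain. Do these spaces exist as projective varieties? Which configurations of singularities are possible? Do the periods on one side compute the Gromov-Witten invariants on the other? In this paper we address all three.

A \emph{generalized} (resp.\ \emph{orbifolded}) \emph{conifold} will be a projective threefold with trivial canonical sheaf whose singularities are analytically $A_{k-1}\times\C$ or $G_{k,l}$ (resp.\ $O_{k,l}$). Points of the second kind are \emph{conifold points}. A \emph{type} is a list $(\mathbf k_s,\mathbf l_s)_{s=1}^r$, where $\mathbf k_s$ and $\mathbf l_s$ are partitions of positive integers $a_s$ and $b_s$. A threefold has this type if its conifold points consist of one $G_{k,l}$ (resp.\ $O_{k,l}$) for each $s$, each part $k$ of $\mathbf k_s$ and each part $l$ of $\mathbf l_s$. We say that $\check Y$ is \emph{mirror} to $Y$ if their Hodge numbers are exchanged and the periods of $\check Y$ give the full genus zero potential of $Y$; see Definition \ref{def:mirror}.

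\begin{theorem}[Orbi-conifold transitions of Schoen's threefold]\label{thm:main}
Let $G$ be a generalized conifold birational to a Schoen threefold, with no rational curve in its singular locus. One can attach to $G$ a type $(\mathbf k_s,\mathbf l_s)_{s=1}^r$ with the following properties.
\begin{enumerate}
\item $G$ has this type, and $\sum a_s\le 9$, $\sum b_s\le 9$. Every type satisfying these two inequalities is attached to some $G$.
\item There is a projective degeneration of Schoen threefolds $\tilde O$ to an orbifolded conifold $O$ of the same type, and $\tilde O$ is mirror to every projective crepant resolution $\hat G$ of $G$.
\item The following are equivalent: $G$ is smoothable; $O$ has a projective crepant resolution; $a_s,b_s\geq2$ for all $s$.
\item In that case the smoothing $\tilde G$ is unique up to deformation, and a projective crepant resolution $\hat O$ is mirror to $\tilde G$. The mirror map is a restriction of the analytic continuation of the one in (2), and
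\begin{align*}
h^{1,1}(\tilde G)=h^{2,1}(\hat O)&=19-\textstyle\sum_s(a_s+b_s-1),\\
h^{2,1}(\tilde G)=h^{1,1}(\hat O)&=19+\textstyle\sum_s(a_s-1)(b_s-1).
\end{align*}
\item In the same case, $\tilde G$ is in turn mirror to a threefold obtained from $\hat O$ by a deformation and flops.
\end{enumerate}
\end{theorem}

The hypothesis on the singular locus is empty when $G$ is nodal. This gives the following.

\begin{cor}
Morrison's conjecture holds, in the sense of Definition \ref{def:mirror}, for every projective conifold transition that starts from a minimal model of a Schoen threefold.
\end{cor}

The types in \cite{Lau} have $r=1$, and their parts are the orders of the vertices of a reflexive polygon. This accounts for at most sixteen of the $95$ partitions of $2,\dots,9$. Theorem \ref{thm:main} allows all of them, up to a single point $G_{9,9}$, and it allows $r\le4$ in the smoothable case. For instance $r=3$, $a_s=b_s=3$ gives Hodge numbers $(4,31)$, and $r=4$, $a_s=b_s=2$ gives $(7,23)$. One cannot start instead from an arbitrary orbifolded conifold degeneration, since some resolved fiber products are rigid \cite{Sch}.

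Our notion of mirror is the Hodge-theoretic one. We do not construct tropical manifolds for the new types, and we do not compare our varieties with the torus fibrations of \cite{Lau}. Singular curves that miss the conifold points are allowed in $G$, but we do not match them in $O$. Rational curves of singularities in $G$ are not treated.

Namikawa \cite{Na} described the minimal models of a general Schoen threefold, and Gachet-Wang \cite{GW} classified their primitive contractions. For nodal $G$ the block pattern in (1) reflects this description. We need special Schoen threefolds and non-primitive contractions, so we give a direct proof. Hosono-Saito-Stienstra \cite{HSS} studied mirror symmetry for Schoen's threefold in three of its nineteen parameters. To reach all nineteen we apply Givental's theorem \cite{Giv} to a model built from the $E_8$ top of Candelas-Font \cite{CF}. Its mirror is a form of the E-string curve; compare \cite{ES}. The idea of obtaining the mirror of a transition by specializing coefficients is due to \cite{BCKS,BK}, and the parallel between exceptional curves and vanishing periods is developed by Lee-Lin-Wang \cite{LLW}. The main step here is to continue the mirror map far from the toric limit. We show that a section of Schoen's threefold has zero complexified area exactly where two singular fibers of the mirror collide.

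Section \ref{sec:review} collects known results. Section \ref{sec:G} classifies and smooths the generalized conifolds. Section \ref{sec:periods} contains two general statements on periods, which Section \ref{sec:surf} applies to rational elliptic surfaces. The proof of Theorem \ref{thm:main} is completed in Section \ref{sec:proof}.

\section{A review of Schoen threefolds and conifold transitions}\label{sec:review}

We work over $\C$ and ignore torsion in homology.

\subsection{Marked Schoen threefolds}
Let $S\to\bP^1$ be a relatively minimal rational elliptic surface with a section, and let $F=-K_S$ be the fiber class. The negative curves of $S$ are the sections and the $(-2)$-curves in fibers. Together with $F$ they generate the closed cone of curves. A \emph{Schoen threefold} is $X=S\times_{\bP^1}S'$, where $S$ and $S'$ have no singular fibers over a common point. Primes always refer to the second factor. We have $h^{1,1}=h^{2,1}=19$, all small deformations are again fiber products, and
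$$H^2(X)=\frac{H^2(S)\oplus H^2(S')}{F-F'},\qquad H_2(X)=\{(\beta,\beta'):F\cdot\beta=F'\cdot\beta'\};$$
see \cite{Sch,Na,HSS}.

A \emph{marking} of $S$ of degree $n=9$ or $8$ is a basis $(h,E_1,\dots,E_9)$ or $(f_1,f_2,E_1,\dots,E_8)$ of $H^2(S)$ with the following property. On a general deformation of $S$, it is the standard basis of the blow-up of $Z=\bP^2$ or $Z=\bP^1\times\bP^1$ at the base points of an anticanonical pencil. A birational morphism from $S$ to $\bP^2$, $\bF_0$ or $\bF_2$ gives a marking. General pencils with ordered base points form an irreducible family, because the first $n-1$ points are general and determine the last. Hence marked Schoen threefolds of given degrees $(n,n')$ are deformation equivalent.

Put $A_S=h$ or $2f_1+f_2$, and $A=A_S+A_{S'}$. On a general marked $X$, the class $A$ is pulled back from an ample class by $X\to Z\times Z'$. This map contracts exactly the $nn'$ disjoint $(-1,-1)$-curves $C_{ij}=E_i\times_{\bP^1}E_j'$. A relation $\sum c_{ij}C_{ij}=0$ holds if and only if all row and column sums of $(c_{ij})$ vanish. The next lemma follows at once.

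\begin{lemma}\label{lem:blocks}
Let $\Gamma=\bigcup_s\cI_s\times\cJ_s$, where the $\cI_s$ are disjoint of sizes $a_s\geq1$ and the $\cJ_s$ are disjoint of sizes $b_s\geq1$. The $C_{ij}$ with $(i,j)\in\Gamma$ span a space of dimension $\sum(a_s+b_s-1)$. They satisfy a relation with all coefficients nonzero if and only if all $a_s,b_s\geq2$.
\end{lemma}

\subsection{Conifold transitions and Gromov-Witten potentials}
Let $\bar X$ be a nodal projective Calabi-Yau threefold and $X$ a small resolution with exceptional curves $C_\alpha$. If a smoothing $Y$ exists, let $\delta_\alpha\in H_3(Y)$ be its vanishing cycles. Write $N_\beta$ for the genus zero Gromov-Witten invariants. We use the following results.
\begin{enumerate}
\item[(C1)] The Kuranishi space of $\bar X$ is smooth. A smoothing exists if and only if the $C_\alpha$ satisfy a relation with all coefficients nonzero \cite{Fr,Ka,Ti}.
\item[(C2)] Rationally $H^2(Y)=\langle C_\alpha\rangle^\perp$ and $H_3(X)=\langle\delta_\alpha\rangle^\perp/\langle\delta_\alpha\rangle$, and classes in $\langle\delta_\alpha\rangle^\perp$ are represented away from the nodes. The difference $\chi(X)-\chi(Y)$ is twice the number of nodes. Each $D\in H^2(X)$ gives a relation $\sum\pm(D\cdot C_\alpha)\delta_\alpha=0$. See \cite{STY,LLW}.
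\item[(C3)] Let $X$ be projective. A projective flop of some of the $C_\alpha$ preserves $N_\beta$ for $\beta$ outside their span. For $0\neq\gamma\in H_2(Y)$, the invariant $N^Y_\gamma$ is the sum of the $N_\beta^X$ over the classes $\beta$ mapping to $\gamma$ \cite{LR}.
\item[(C4)] Birational minimal threefolds are connected by flops, and flops preserve smoothness \cite{Ko}. Flops of terminal threefolds and crepant contractions extend to small deformations \cite[11.4, 11.10]{KM}.
\end{enumerate}

For a smooth projective Calabi-Yau threefold $Y$ and $\tau\in H^2(Y,\C)$ put
$$\cF_Y(\tau)=\frac{\tau^3}{6}+\sum_{\beta\neq0}N_\beta e^{\tau\cdot\beta}.$$
Let $\cV(\cF)$ be the span of $1$, the linear coordinates $\tau_i$, the derivatives $\partial_i\cF$, and $2\cF-\sum\tau_i\partial_i\cF$. This space is unchanged if a polynomial of degree at most two is added to $\cF$. The space $\cV(\cF_Y)$ is spanned by the components of the $J$-function of $Y$, and has dimension $2h^{1,1}(Y)+2$ \cite{CK}.

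\begin{defn}\label{def:mirror}
A threefold $\check Y$ is \emph{mirror} to $Y$ if their Hodge numbers are exchanged and the following holds. There are a smooth family of threefolds deformation equivalent to $\check Y$ over a connected base $\cB$, holomorphic volume forms $\Omega$ on it, and a submersion $\tau:\cB\to H^2(Y,\C)$ such that:
\begin{enumerate}
\item $\cF_Y$ converges absolutely on $\tau(\cB)$, and $\tau(\cB)$ is stable under translation by $\consti H^2(Y,\R)$ and by $\R_{\le0}A$ for some class $A$ with $A^3>0$;
\item the periods of $\Omega$ span exactly $\tau^*\cV(\cF_Y)$.
\end{enumerate}
\end{defn}

Such a family is complete, since the $\tau_i$ are ratios of periods. Its Picard-Fuchs system is the quantum differential system of $Y$.

\begin{lemma}[The potential near a small contraction]\label{lem:GW}
Let $X$ be projective and let $A$ be the pull-back of an ample class on $\bar X$. Assume that $\cF_X$ converges on some open set.
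\begin{enumerate}
\item We have $\cF_X=\tau^3/6+\sum_\alpha\Li_3(e^{\tau\cdot C_\alpha})+\cF^+$. The series $\cF^+$ converges absolutely at $A\log q+\theta$ whenever $\re\theta$ is bounded and $q$ is small enough.
\item Let $H\in H^2(X,\mathbb Q)$ and $\Gamma=\{\alpha:H\cdot C_\alpha=0\}$. Suppose that $Y$ is obtained by flopping the $C_\alpha$ with $H\cdot C_\alpha<0$, contracting those in $\Gamma$, and smoothing. Then, up to analytic continuation of $\Li_3$ and a quadratic polynomial, $\cF_Y$ is the restriction to $H^2(Y)$ of
$$\tau^3/6+\sum_{\alpha\notin\Gamma}\Li_3(e^{\tau\cdot C_\alpha})+\cF^+.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The classes with $A\cdot\beta=0$ give the trilogarithms, by the multiple cover formula. For general $v\in H^2(X,\mathbb Q)$ and small $\epsilon>0$, the class $A+\epsilon v$ is ample on the flop of the curves with $v\cdot C_\alpha<0$. By (C3), it is positive on every $\beta$ occurring in $\cF^+$. Finitely many such $v$ give a bound $\|\beta\|\le c\,A\cdot\beta$. Since $N_\beta$ grows at most exponentially, (1) follows.

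Flopping $C$ changes $\tau^3$ by $-u^3$, where $u=\tau\cdot C$, and replaces $C$ by $-C$. The functions $\Li_3(e^{-u})-u^3/6$ and $\Li_3(e^u)$ have the same third derivative. Now (2) follows from (C3).
\end{proof}

\section{Generalized conifolds birational to Schoen's threefold}\label{sec:G}

\subsection{Classification}
Let $G$ be as in Theorem \ref{thm:main}, birational to $X$. By (C4) a projective $\mathbb Q$-factorial terminalization $\pi:\hat G\to G$ is smooth and is related to $X$ by flops. We identify $H^2(\hat G)$ with $H^2(X)$, and let $H$ be the pull-back of an ample class of $G$. Thus $G$ is the ample model of $H$. Call a singular curve of $G$ \emph{free} if it contains no conifold point.

\begin{prop}[Classification]\label{prop:class}
There is a marking of $X$ with the following properties.
\begin{enumerate}
\item The set $\Gamma=\{(i,j):H\cdot C_{ij}=0\}$ is a union of blocks as in Lemma \ref{lem:blocks}. The threefold $G$ has a type in which $\mathbf k_s$, $\mathbf l_s$ are partitions of $a_s=|\cI_s|$, $b_s=|\cJ_s|$.
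\item The singular curves of $G$ have geometric genus one. The exceptional curves of $\pi$ over general points of the free curves are linearly independent modulo the $C_{ij}$ with $(i,j)\in\Gamma$.
\item $G$ deforms to the nodal threefold $G'$ obtained from a general marked Schoen threefold by flopping the $C_{ij}$ with $H\cdot C_{ij}<0$ and contracting those in $\Gamma$.
\end{enumerate}
Every type with $\sum a_s\le9$ and $\sum b_s\le9$ arises in this way.
\end{prop}

\begin{proof}
\emph{Step 1: a normal form for $H$.} Write $H=M+M'$ with $M$ on $S$ and $M'$ on $S'$. As $H$ is big and movable, $M\cdot F>0$ and $M\cdot\Theta\geq0$ for every fiber component $\Theta$. The class of a section has the form $\sigma_0+v-\frac12v^2F$, with $v$ in a negative definite lattice. So $M$ attains a minimum $\mu$ on sections, say at $\sigma$. Define $\mu'$ likewise.

The exceptional divisors of $\pi$ dominate singular curves of $G$, so none of them is rational. Hence the surface $\sigma\times_{\bP^1}S'\cong S'$ is not contracted in $G$, and the restriction $M'+\mu F'$ of $H$ to it is big. Likewise $M+\mu'F$ is big. We claim that there are rational numbers $\lambda_-\le\lambda_+$ such that
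$$\lambda_-<\mu,\qquad \lambda_+>-\mu',\qquad M-\lambda_+F\ \text{ and }\ M'+\lambda_-F'\ \text{ are big.}$$
If $\mu\le-\mu'$, this holds because bigness is open. Otherwise take $\lambda_-=\lambda_+\in(-\mu',\mu)$, and use that $M-\mu F$ and $M'-\mu'F'$ are nef.

Starting from $S$, successively contract $(-1)$-curves on which the push-forward of $M-\lambda_+F$ is not positive. We reach a surface $W$ on which the push-forward $P$ is big and is positive on all $(-1)$-curves. The $(-2)$-curves of $W$ avoid the blown-up points, so they are fiber components and $P$ is nonnegative on them. Thus $P$ is nef, and its ample model $W\to\bar W$ contracts only $(-2)$-curves. Extend $S\to W$ to a morphism onto $\bP^2$, $\bF_0$ or $\bF_2$; this is the marking. Treat $S'$ and $M'+\lambda_-F'$ in the same way.

Put $\lambda_i=M\cdot E_i$ and $\lambda_j'=-M'\cdot E_j'$, so that $H\cdot C_{ij}=\lambda_i-\lambda_j'$. Then $\Gamma$ is a union of blocks, one for each common value. We have $\lambda_i>\lambda_-$ and $\lambda_j'<\lambda_+$ for all $i,j$. If $E_i$ is not contracted in $W$, then $\lambda_i>\lambda_+$, so $H\cdot C_{ij}>0$ for all $j$; similarly for $E_j'$. With sums taken over the classes contracted in $W$ and $W'$, we get
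\begin{equation}\label{eq:H}
\begin{gathered}
H=P+P'+N+N'+(\lambda_+-\lambda_-)F,\\
N=\sum(\lambda_+-\lambda_i)E_i,\qquad N'=\sum(\lambda_j'-\lambda_-)E_j'.
\end{gathered}
\end{equation}
Both $N$ and $N'$ are effective.

Each connected component of the exceptional locus of $S\to W$ is a chain formed by a section $E_{i_1}$ and $(-2)$-curves $E_{i_2}-E_{i_1},E_{i_3}-E_{i_2},\dots$. Along it $\lambda_{i_1}\le\lambda_{i_2}\le\cdots$. So for $u\le\lambda_+$ the class $F+\sum_{\lambda_i\le u}E_i$ is the anticanonical class of an intermediate surface, and is semiample. Integrating over $\lambda_-\le u\le\lambda_+$ shows that $N+(\lambda_+-\lambda_-)F$ is semiample. The same holds for $N'$. Therefore the stable base locus of $H-P-P'$ lies in $\mathrm{Supp}\,N\times_{\bP^1}\mathrm{Supp}\,N'$.

\emph{Step 2: the ample model.} Let $V\subset\bar W\times\bar W'$ be the image of $X$, and let $G^+\to V$ be the relative ample model of $H$. The base locus just found lies over the finitely many pairs $(p,p')$ of base points of the two pencils. Away from these pairs, $G^+$ is the fiber product of the surfaces obtained by contracting the $(-2)$-curves orthogonal to $M$ and $M'$, and it has no conifold points. On $G^+$ the class $H-P-P'$ is relatively ample and has stable base locus in fibers, so it is nef. Since $P+P'$ is ample on $V$, the class $H$ is ample on $G^+$. Hence $G=G^+$.

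Let the chains over $p$ and $p'$ have lengths $\bar k$ and $\bar l$. As $X$ is smooth, we may place their $(-2)$-curves over $t=0$ and $t=\infty$ respectively. In local coordinates the pencils are $t=(z^{\bar k}+x\phi)/x$ and $1/t=(w^{\bar l}+y\phi')/y$, where $\phi,\phi'$ vanish at the origin. Putting $u=1-\phi\phi'$, the equation of $V$ becomes
$$(ux-\phi'z^{\bar k})(uy-\phi w^{\bar l})=z^{\bar k}w^{\bar l}.$$
This is the toric singularity $G_{\bar k,\bar l}$, given by a trapezoid of height one with parallel sides $\bar k$ and $\bar l$. The divisors of $X$ coming from the two chains correspond to lattice points on these two sides. Modulo classes from $V$ we have $F=-\sum E_i$. So \eqref{eq:H} defines a height function whose successive slopes are the numbers $\lambda_--\lambda_i$ on one side and $\lambda_--\lambda_j'$ on the other, in increasing order. Locally $G^+$ is given by the induced subdivision. It has one cell for each value $\lambda$ that occurs, with parallel sides
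$$k=\#\{i\text{ over }p:\lambda_i=\lambda\},\qquad l=\#\{j\text{ over }p':\lambda_j'=\lambda\}.$$
This cell is a conifold point $G_{k,l}$ if $k,l\geq1$, and is not a conifold point otherwise. So (1) holds, with $\mathbf k_s$ and $\mathbf l_s$ the partitions of $\cI_s$ and $\cJ_s$ by base points.

\emph{Step 3: singular curves and deformation.} A singular curve of $G$ comes from a connected configuration of $(-2)$-curves orthogonal to $M$ (or $M'$). It is birational to a smooth fiber of the other surface. The configuration is either contracted by $W\to\bar W$, or is a subchain along which $\lambda_i$ is constant. If the curve is free, then this constant is not one of the $\lambda_j'$. In both cases the configuration of a free curve is negative definite and orthogonal to the $E_i$ with $i\in\bigcup\cI_s$. This gives (2).

Deform $X$ to a general Schoen threefold $X_t$. By (C4), $G$ deforms to the ample model of $H$ on $X_t$. There are no $(-2)$-curves any more, so $W\to\bar W$ deforms to an isomorphism, and \eqref{eq:H} holds with $P,P'$ ample. Step 2 with $\bar k=\bar l=1$ gives (3).

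\emph{Step 4: existence.} Given a type, take the parts of all the $\mathbf k_s$ and add parts equal to $1$ until the sum is $9$. On a smooth plane cubic, choose distinct points which, with these multiplicities, are cut out by a second cubic. The resulting pencil gives $S\to W=\bP^2$. Construct $S'$ likewise, and identify the bases generically. Put $\lambda_i=s$ over the parts of $\mathbf k_s$ and $\lambda_j'=s$ over those of $\mathbf l_s$. On the added parts put $\lambda_i=r+1$ and $\lambda_j'=r+2$. Define $H$ by \eqref{eq:H}, with $P=h$, $P'=h'$, $\lambda_-=0$ and $\lambda_+=r+3$. By the arguments above, its ample model is a generalized conifold of the given type with singular curves of genus one.
\end{proof}

\subsection{Smoothings}
Calabi-Yau threefolds with canonical singularities can have obstructed deformations \cite{Gr}. We show that this does not happen here. Put $d=19-\sum(a_s+b_s-1)$.

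\begin{prop}[Unobstructedness]\label{prop:smooth}
The Kuranishi space of $G$ is smooth. The threefold $G$ is smoothable if and only if all $a_s,b_s\geq2$. Its smoothings are then deformation equivalent to those of $G'$, and have $h^{1,1}=d$ and $h^{2,1}=d+\sum a_sb_s$.
\end{prop}

\begin{proof}
We first show that $h^1(\Omega^1_G)\le d$. As $G$ has normal hypersurface singularities, $\Omega_G^1$ is torsion free. As they are toric, its reflexive hull is $\pi_*\Omega^1_{\hat G}$. Let $\cC$ be the quotient. Let $\nu=\sum(k-1)$, where the sum is over the free curves and $A_{k-1}$ is the transverse type. By the Leray sequence, $H^1(\pi_*\Omega^1_{\hat G})$ injects into the space of classes in $H^{1,1}(\hat G)$ that vanish on contracted curves. By Proposition \ref{prop:class} this space has dimension at most $d-\nu$. It remains to prove $h^0(\cC)\le\nu$.

On $xy=z^kw^l$, the reflexive $1$-forms of a given torus weight correspond to the linear span of the smallest face containing that weight \cite{Da}. The K\"ahler forms fill this span, except at the weights $z^iw^j$ with $i,j\geq1$ that are not divisible by $z^kw^l$. Therefore
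$$\cC\cong\frac{zw\,\C\{z,w\}}{(z^kw^l)}\,\frac{dx}x\ \text{ on }G_{k,l},\qquad \cC\cong\frac{z\,\C\{z,w\}}{(z^k)}\,\frac{dx}x\ \text{ on }A_{k-1}\times\C.$$
In particular $\cC$ has no sections supported at points.

Consider a global section of $\cC$ with leading term $\phi(w)z^i\,dx/x$ along a singular curve, where $1\le i\le k-1$. Write the volume form of $G$ as $u\,\frac{dx}x\wedge dz\wedge dw$ with $u$ a unit. In an orbifold chart $x=\xi^k$, $z=\xi\eta$, the class of $z^i\,dx/x$ is that of $\frac k2(\xi\eta)^{i-1}(\eta\,d\xi-\xi\,d\eta)$. Under the normalizer of $\Z_k$ in $\mathrm{GL}_2$, this transforms like $(d\xi\wedge d\eta)^{\otimes i}$ up to sign. So $\phi^2(u\,dw)^{-2i}$ is a well defined holomorphic section of a power of the tangent bundle of the normalized curve. That bundle is trivial. Hence $\phi$ vanishes identically once it vanishes at one point, and it does vanish at each conifold point. So each $i$ contributes at most one dimension on a free curve, and none on the other curves. This proves $h^1(\Omega^1_G)\le d$.

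The threefold $G'$ has Picard number $d$, so $h^1(\Omega^1_{G'})\geq d$. The relative K\"ahler differentials of the deformation from $G$ to $G'$ are flat, so $\chi(\Omega^1)$ is constant. For both threefolds $h^0(\Omega^1)=0$. Also $h^3(\Omega^1)=h^0(T)=0$, since vector fields give holomorphic $2$-forms on a resolution. Hence $h^2(\Omega^1_G)\le h^2(\Omega^1_{G'})$.

By Serre duality these numbers are the dimensions of the tangent spaces of the two Kuranishi spaces. By (C1) and openness of versality, the Kuranishi space of $G$ has dimension at least $h^2(\Omega^1_{G'})$. It is therefore smooth. So $G$ is smoothable exactly when $G'$ is, and the smooth fibers form a connected family. The rest follows from (C1), (C2) and Lemma \ref{lem:blocks}.
\end{proof}

\section{Periods near a conifold locus}\label{sec:periods}

\subsection{The toric mirror theorem}
Let $T$ be a smooth projective toric variety. Suppose that its toric divisors $D_v$ are divided into groups with nef sums $L_j$. Let $X$ be a smooth Calabi-Yau threefold cut out by sections of the $L_j$, and assume that $H^2(T)\to H^2(X)$ is onto. Put $(D)_m=\prod_{k\le m}(D+k)/\prod_{k\le0}(D+k)$ and
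\begin{equation}\label{eq:I}
I=\sum_{\beta}\ \prod_j(L_j)_{L_j\cdot\beta}\ \prod_v\frac{z_v^{D_v+D_v\cdot\beta}}{(D_v)_{D_v\cdot\beta}}\ \Big|_X\ =\ \varpi\,(1+\tau+\cdots).
\end{equation}
The sum is over the $\beta\in H_2(T,\Z)$ with all $L_j\cdot\beta\geq0$, and only effective classes contribute. Here $\varpi$ is a scalar and $\tau$ takes values in $H^2(X)$. The series converges near the large radius limit of $T$. By Givental's theorem \cite{Giv}, its components span $\varpi\,\tau^*\cV(\cF_X)$. In particular $\cF_X$ converges on an open set.

The function $\varpi$ is the constant term of $\prod_j(1-\sum_{D_v\subset L_j}z_vx^v)^{-1}$. We need to know that the components of $I$ are exactly the periods of the mirror. For results of this kind see \cite{St,Ir}; the following short argument suffices for us.

\begin{prop}\label{prop:toric}
Let $(\check X_z,\Omega_z)$ be an algebraic family of smooth projective Calabi-Yau threefolds with volume forms, defined for general $z$. Assume that it is complete, that $h^{2,1}(\check X_z)=h^{1,1}(X)$, that it degenerates to a fiber with a single node, and that $\varpi$ is a period. Then the periods span $\varpi\,\tau^*\cV(\cF_X)$.
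\end{prop}

\begin{proof}
By \cite[1.13]{De}, the local system $H^3(\check X_z,\C)$ is a direct sum of irreducible local systems that are complex subvariations of Hodge structure. By completeness, the summand $\mathcal W$ containing $H^{3,0}$ also contains $H^{2,1}$. So $H^3$ is $\mathcal W$ or $\mathcal W\oplus\overline{\mathcal W}$. In the second case $\gamma-1$ has even rank for every monodromy operator $\gamma$. But the vanishing cycle of a node has nonzero period, so its Picard-Lefschetz operator has $\gamma-1$ of rank one. Thus $H^3$ is irreducible. The periods therefore form a space of dimension $2h^{1,1}(X)+2$, spanned by the analytic continuations of $\varpi$.

It remains to show that the span of the components of $I$ is stable under analytic continuation. The fan of $\bigoplus L_j^{-1}$ is a regular unimodular triangulation of its set of rays. Take the GKZ system of this set with parameter $0$. By \cite[Section 4]{St}, its full solution space is spanned by the components of the $H^*(T)$-valued series
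$$\Psi=\sum_\beta\ \prod_j\frac{z_j^{-L_j-L_j\cdot\beta}}{(-L_j)_{-L_j\cdot\beta}}\ \prod_v\frac{z_v^{D_v+D_v\cdot\beta}}{(D_v)_{D_v\cdot\beta}}.$$
Apply $\prod_j\partial/\partial z_j$ and set all $z_j=-1$. Up to an invertible constant, the result is the push-forward of $I$ to $T$. The push-forward is injective on $H^{\mathrm{even}}(X)$, because restriction is onto. This proves the stability, and the two spaces agree by dimension.
\end{proof}

\subsection{Specialization}
Let $X$, $A$ and $C_\alpha$ be as in Lemma \ref{lem:GW}, with no two $C_\alpha$ proportional. Let $\theta\mapsto\bar\theta$ be an integral linear surjection $\C^N\to H^2(X,\C)$, and put $U=\{\|\re\theta\|<\rho\}$. The radius $\rho$ is large but fixed, and $\epsilon$ is then taken small. We write $O(q)$ for $q$ times a holomorphic function on $\{|q|<\epsilon\}\times U$ that is periodic under $2\pi\consti\Z^N$.

\begin{defn}\label{def:family}
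A \emph{mirror family for $(X,A)$} is a family of projective Calabi-Yau threefolds $\check X_{q,\theta}$ with volume forms, over $\{0<|q|<\epsilon\}\times U$, together with functions
$$\varpi=1+O(q),\qquad\tau=A\log q+\bar\theta+O(q),$$
such that:
\begin{enumerate}
\item[(a)] there are hypersurfaces $\cD_\alpha=\{e^{\bar\theta\cdot C_\alpha}=1+O(q)\}$, the fibers acquire one node along each $\cD_\alpha$, these nodes are distinct, and there are no other singularities;
\item[(b)] the smooth fibers have the Hodge numbers of $X$ exchanged, and on some open set their periods span $\varpi\,\tau^*\cV(\cF_X)$.
\end{enumerate}
\end{defn}

For $H$ and $\Gamma$ as in Lemma \ref{lem:GW}, let $\cB_H$ be the set of $(\log q,\theta)$ such that
$$\tau\cdot C_\alpha=0\quad(\alpha\in\Gamma),\qquad(\re\tau\cdot C_\alpha)(H\cdot C_\alpha)<0\quad(\alpha\notin\Gamma).$$

\begin{prop}[Specialization]\label{prop:special}
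Consider a mirror family for $(X,A)$.
\begin{enumerate}
\item We have $\cD_\alpha=\{e^{\tau\cdot C_\alpha}=1\}$. The fibers over $\cB_H$ have one node for each $\alpha\in\Gamma$. After rescaling by nonzero constants, their vanishing cycles satisfy the same linear relations as the $C_\alpha$.
\item If $Y$ is as in Lemma \ref{lem:GW}(2), then any projective small resolution $\check Y$ of a fiber over $\cB_H$ is mirror to $Y$, with mirror map $\tau|_{\cB_H}$.
\end{enumerate}
\end{prop}

\begin{proof}
After changing $\theta$ by $O(q)$ and shrinking the domain slightly, we may assume $\tau=A\log q+\bar\theta$. Then $\cB_H$ is convex. By Lemma \ref{lem:GW}(1), the identity in (b) continues along every path that avoids the $\cD_\alpha$ and the hyperplanes $\tau\cdot C_\alpha\in2\pi\consti\Z$. By dimension, a class in $H_3$ is determined by its period.

Near $u=0$ we have $\Li_3(e^u)=-\frac12u^2\log u+(\text{holomorphic})$. Take $u=\tau\cdot C_\alpha$. Around $u=0$ the function $2\cF_X-\sum\tau_i\partial_i\cF_X$ has no monodromy, while $\partial_v\cF_X$ changes by $-2\pi\consti\,(v\cdot C_\alpha)u$. The derivatives branch in the same way along each $u\in2\pi\consti\Z$. So each of these hyperplanes lies in the discriminant. Letting $q\to0$ identifies it with the corresponding component of $\cD_\alpha$. By the Picard-Lefschetz formula, the vanishing cycle $\delta_\alpha$ along $u=0$ has as its period a nonzero multiple of $\varpi\,\tau\cdot C_\alpha$. This proves (1).

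The small resolution and its relatively ample class extend over the contractible base $\cB_H$. By (C2), the periods of $\check Y$ are the restrictions to $\cB_H$ of the periods over cycles orthogonal to all $\delta_\alpha$, $\alpha\in\Gamma$. These are the periods without monodromy around the corresponding hyperplanes. After division by $\varpi$ they are spanned by
$$1,\qquad\tau_i,\qquad\partial_v\cF_X\ \ (v\in H^2(Y)),\qquad2\cF_X-\textstyle\sum\tau_i\partial_i\cF_X.$$
The vector fields $\partial_v$ and $\sum\tau_i\partial_i$ are tangent to $H^2(Y)$, and the trilogarithms with $\alpha\in\Gamma$ contribute only constants there. By Lemma \ref{lem:GW}(2), the restrictions span $\cV(\cF_Y)$. The sign conditions defining $\cB_H$ make the series $\cF_Y$ converge. Finally (1) and (C2) give $h^{2,1}(\check Y)=h^{1,1}(Y)$ and $\chi(\check Y)=-\chi(Y)$.
\end{proof}

\section{Rational elliptic surfaces and the mirror map}\label{sec:surf}

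In this section we construct a mirror family for a marked Schoen threefold.

\subsection{A toric model with nineteen parameters}
To each of the $22$ monomials $x^iy^jt^m\neq xy$ with $2i+3j+m\le6$, attach the vector $(i-1,j-1,m)$. Together with $u=(0,0,-1)$, these are the boundary lattice points of a reflexive bipyramid. Its equator has vertices $1,x^3,y^2$, and its apexes are $t^6$ and $u$. A maximal projective triangulation gives a smooth toric threefold $T_0$. The last coordinate gives a map $T_0\to\bP^1$, which is trivial over the chart of $u$.

Let $L$ be the sum of the $22$ toric divisors other than $D_u$. It is the pull-back of $\cO(6)$ from $\bP(2,3,1,6)$, whose rays are $x^3,y^2,t^6,u$. Ten of the rays of $T_0$ lie in the interiors of maximal cones of this weighted projective space. Call them \emph{extra}; their divisors miss a general $S\in|L|$. A general sextic is isomorphic to $\bP(2,3,1)$. The surface $S$ is its minimal resolution, blown up at six infinitely near points. Since $-K_S=D_u|_S$, it is a rational elliptic surface. In a standard basis $h,e_1,\dots,e_9$, the twelve remaining divisors restrict to
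\begin{gather*}
D_{y^2}=h,\qquad D_{x^3}=h-e_1,\qquad D_{t^2x^2}=e_1-e_2,\qquad D_{t^4x}=e_2-e_3,\\
D_{t^3y}=h-e_1-e_2-e_3,\qquad D_{t^m}=e_{9-m}-e_{10-m}\ \ (1\le m\le6),\qquad D_{t^0}=e_9.
\end{gather*}
Their sum is $L=3h-e_1-e_2-e_3$. The last ten are a section and the components of a fiber of type $\mathrm{II}^*$, so they form a basis of $H^2(S)$.

Let $T=T_0\times_{\bP^1}T_0'$, where the bases are identified by inversion. This is a smooth projective toric fivefold with $-K_T=L+L'$. It contains the Schoen threefold $X=S\times_{\bP^1}S'$ as a complete intersection, and $H^2(T)\to H^2(X)$ is onto.

On the mirror side let $g=xy-\sum z_v\,v$, where $v$ runs over the $22$ monomials. Then $g=0$ is the general Weierstrass equation of a rational elliptic surface. Let $\check X_z$ be the fiber product of $g=0$ and $g'=0$ along $tt'=1$, with
$$\Omega=\frac{dx}{g_y}\wedge\frac{dx'}{g'_{y'}}\wedge\frac{dt}t.$$
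This is a complete family of Schoen threefolds. It acquires a single node when two nodal fibers collide. For small $z$ and $|t|=1$, the torus $|x|=|y|=1$ misses the curve $g=0$ and bounds in the ambient toric surface. So it is a tube over a unique class of $1$-cycles on the curve. The same holds for $g'$, and taking residues shows that $\varpi$ is a period. Hence Proposition \ref{prop:toric} applies.

The extra divisors restrict to zero on $X$, so \eqref{eq:I} is a power series in their coefficients. We may therefore set these coefficients to zero; Lemma \ref{lem:surfaces} will show that the general fiber stays smooth. Using the torus action, we also set $z_{x^3}=z_{y^2}=1$.

Mark $S$ as follows. For $n=9$ put $E_i=e_{10-i}$. For $n=8$ put $f_1=h-e_1$, $f_2=h-e_2$, $E_i=e_{10-i}$ for $i\le7$, and $E_8=h-e_1-e_2$. Then
$$A_S=w_2D_{t^2x^2}+w_3D_{t^3y}+w_4D_{t^4x}+w_6\sum_{m=0}^6D_{t^m},$$
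where $(w_2,w_3,w_4,w_6)=(1,1,2,3)$ for $n=9$ and $(1,3,3,6)$ for $n=8$. Accordingly we write the equation as
\begin{equation}\label{eq:W}
\begin{gathered}
xy=y^2+x^3+\alpha_2x^2+\alpha_3y+\alpha_4x+\alpha_6,\\
\alpha_j=q^{w_j}c_jt^j\quad(j=2,3,4),\qquad\alpha_6=q^{w_6}\sum_{m=0}^6p_mt^m.
\end{gathered}
\end{equation}
Define $p(t)=\sum_{m=0}^np_mt^m$ by adding the coefficients
$$(p_7,p_8,p_9)=(c_3c_4,\,c_2c_3^2,\,c_3^3)\ \text{ if }n=9,\qquad(p_7,p_8)=(c_3c_4,\,c_4^2)\ \text{ if }n=8.$$

\subsection{The singular fibers}
Put $c=c_3$ if $n=9$, and $c=(c_2,c_4)$ if $n=8$.

\begin{lemma}[Prescribing the singular fibers]\label{lem:surfaces}
Let $\zeta$ range over a bounded subset of $\C^n$, and let $c$ range over a compact subset of the torus. Fix a large disc in the $t$-line. For small $q$, the other coefficients in \eqref{eq:W} can be chosen as holomorphic functions of $(q,\zeta,c)$ with the following properties.
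\begin{enumerate}
\item At $q=0$ we have $p(t)=p_n\prod(t+\zeta_i)$.
\item For $q\neq0$ and over the disc, the fibration is smooth away from a neighborhood of $x=y=0$. There it has the form $\xi\eta=\prod(t+\zeta_i)$.
\item The other $12-n$ zeros of the discriminant are simple.
\end{enumerate}
\end{lemma}

\begin{proof}
At $q=0$ every fiber is the nodal cubic $xy=y^2+x^3$. By the Morse lemma, the surface near the node is $\xi\eta=\kappa(t)$, where $-\kappa$ is the critical value of $g$. We compute
$$\kappa=\alpha_6+\alpha_3\alpha_4+\alpha_4^2+\alpha_2(\alpha_3+2\alpha_4)^2+(\alpha_3+2\alpha_4)^3+\cdots.$$
The omitted terms have degree at least four in $\alpha_2,\alpha_3,\alpha_4$, and at least two in $\alpha_3,\alpha_4$. For both sets of weights this gives $\kappa=q^{w_6}(p(t)+O(q))$. Send the ten coefficients to $c$ and the monic Weierstrass polynomial of $q^{-w_6}\kappa$ on the disc. At $q=0$ this map is $(c,p/p_n)$, which is biholomorphic onto its image. Inverting it for small $q$ gives (1) and (2).

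For $n=9$ put $t=q^{-1/3}\tilde t$. As $q\to0$ the equation tends to $xy=y^2+x^3+c_3\tilde t^3y$. Its discriminant has three simple zeros, given by $27c_3\tilde t^3=1$.

For $n=8$ put $q=\delta^2$ and $t=\tilde t/\delta$. Completing the square gives the cubic $x^3-B_1x^2+B_2x-B_3$, with
$$B_1=\tfrac14-c_2\tilde t^2,\qquad B_2=\delta^2c_4\tilde t^4+O(\delta^3),\qquad B_3=O(\delta^6).$$
Where $B_1=O(\delta)$, its discriminant is $B_2^2(B_1^2-4B_2)+O(\delta^9)$. This has two simple zeros near each of the two zeros of $B_1$.
\end{proof}

Blowing up the ideals $(\xi,\prod_{i\le m}(t+\zeta_i))$ gives a simultaneous resolution, which is a family of smooth rational elliptic surfaces $\check S$. If exactly $a$ of the $\zeta_i$ take the same value, then $\check S$ has a fiber of type $\mathrm I_a$ there.

For $\theta\in H^2(S,\C)\oplus H^2(S',\C)=\C^{20}$ put
$$\zeta_i=e^{-\theta\cdot E_i},\qquad c_3=e^{\theta\cdot h}\ \ (n=9),\qquad c_2=e^{\theta\cdot f_1},\ \ c_4=e^{\theta\cdot(f_1+f_2)}\ \ (n=8),$$
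and likewise for $S'$. Let $\bar\theta$ be the image of $\theta$ in $H^2(X,\C)$, and let $\check X_{q,\theta}=\check S\times_{\bP^1}\check S'$. The singular fibers outside the discs do not collide with any others. So the singularities of $\check X_{q,\theta}$ consist of one node for each $(i,j)$ with $\zeta_i\zeta_j'=1$, that is, with $e^{\bar\theta\cdot C_{ij}}=1$.

\subsection{Continuation of the mirror map}

\begin{theorem}[Mirror family for Schoen's threefold]\label{thm:family}
The threefolds $\check X_{q,\theta}$ form a mirror family for a general marked Schoen threefold and its class $A$.
\end{theorem}

\begin{proof}
Condition (a) has just been checked. By deformation invariance we may compute $\cF_X$ on the toric model. We must continue the functions $\varpi$ and $\tau$ of \eqref{eq:I} and find their leading terms.

\emph{Step 1: the series has no negative powers of $q$.} Suppose that $(\beta,\beta')\in H_2(X)$ contributes to \eqref{eq:I}. Then the product of the $D_v$ with $D_v\cdot\beta<0$ is nonzero on $S$, so these curves have a common point. The classes $h$, $f_1$ and $f_1+f_2$ come from nef classes on the toric resolution of $\bP(2,3,1)$. Each is therefore an effective combination of the $D_v$ that avoids this point, and so is nonnegative on $\beta$. Thus $A_S\cdot\beta\geq0$, with equality only if $\beta$ is a combination of the $E_i$.

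Fix the coefficients $c_j,p_m$ near the large radius limit. Then $q^{-A}I$ is a power series in $q$ that converges for $|q|\le1$. The series $\cF_X$ also involves only classes on which $A$ is nonnegative. So the conclusion of Proposition \ref{prop:toric} persists for small $q$, which is condition (b).

\emph{Step 2: the term $q^0$.} Put $R_m=D_{t^m}$ for $m\le6$, and
\begin{align*}
(R_7,R_8,R_9,R_*)&=(D_{t^4x},D_{t^2x^2},D_{x^3},D_{t^3y})&&\text{if }n=9,\\
(R_7,R_8,R_*)&=(D_{t^3y},D_{y^2},D_{t^4x})&&\text{if }n=8.
\end{align*}
Then $R_m\cdot E_i=\delta_{m,i}-\delta_{m,i-1}$, and the $D_v$ not listed are orthogonal to the $E_i$. For $\beta$ in the span of the $E_i$, put $\ell_m=R_m\cdot\beta$. One checks on each $E_i$ that
$$\sum\ell_m=0,\qquad F\cdot\beta=\sum m\ell_m,\qquad L\cdot\beta=R_*\cdot\beta=\sum\max(m-6,0)\,\ell_m,$$
and that the monomial of $\beta$ is $\prod p_m^{\ell_m}$.

The class $A_S$ is a positive combination of a basis. So if such a $\beta$ is nonnegative on all the $D_v$, it is zero. This gives $\varpi=1+O(q)$. A nonzero class $(\beta,\beta')$ contributes to $\tau$ at $q^0$ only if exactly one of its intersection numbers is negative. Then one component vanishes, say $\beta'=0$, and so $F\cdot\beta=0$. Conversely, if $F\cdot\beta=0$ and exactly one $\ell_m$ is negative, then $L\cdot\beta\geq0$ by convexity. The factors of $L$ and $R_*$ cancel to leading order. The total contribution is $\sum_mg_mR_m$, where
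$$g_m=\sum_{\ell}\frac{(-1)^{\ell_m-1}(-\ell_m-1)!}{\prod_{j\neq m}\ell_j!}\prod_jp_j^{\ell_j}.$$
Here $\ell$ runs over the solutions of $\sum\ell_j=\sum j\ell_j=0$ whose only negative entry is $\ell_m$.

This series is the constant term in $t$ of $\log(p(t)/p_mt^m)$. The classes $R_1,\dots,R_{n-1}$ are curves in fibers, so their monomials $p_{m-1}p_{m+1}/p_m^2$ are small. We may thus order the roots so that $|\zeta_1|\ll\dots\ll|\zeta_n|$. Expanding in the annulus $|\zeta_m|\ll|t|\ll|\zeta_{m+1}|$ gives
$$g_m=\log(p_n\zeta_{m+1}\cdots\zeta_n/p_m).$$
So the part of $\tau-A\log q$ at $q^0$ that comes from $S$ takes the value
$$\log(p_i/p_{i-1})+g_i-g_{i-1}=-\log\zeta_i$$
on $E_i$. For $n=9$ its value on $h$ is $\log c_3$. For $n=8$ its values on $f_1$ and $f_1+f_2$ are $\log c_2$ and $\log c_4$. Therefore $\tau=A\log q+\bar\theta+O(q)$ for $\theta$ in an open tube, which lies in $U$ when $\rho$ is large.

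\emph{Step 3: continuation to all of $U$.} Let $U^\circ\subset U$ be the complement of the hyperplanes on which some $\zeta_i\zeta_j'=1$. The family is smooth over $\{0<|q|<\epsilon\}\times U^\circ$, so the periods $\varpi$ and $\varpi\tau$ continue to the universal cover. Apply the identity theorem to $\varpi$ and $\varpi(\tau-A\log q)$. They remain single valued in $q$, they have no negative Laurent coefficients in $q$, and their constant terms remain $1$ and $\bar\theta$.

Over a general point of one of the hyperplanes there is a single node. Its vanishing sphere is swept out by products of vanishing circles over a short path from $-\zeta_i$ to $-1/\zeta_j'$. The integral of $dx/g_y$ over a vanishing circle is $\pm2\pi\consti+O(q)$. So the vanishing period is holomorphic at $q=0$, with constant term $\pm(2\pi\consti)^2\log(\zeta_i\zeta_j')$.

Going around the hyperplane changes any period by a constant multiple of the vanishing period. The constant terms $1$ and $\bar\theta$ do not change. So this multiple is zero for $\varpi$, and then for the components of $\varpi\tau$. These are therefore periods over cycles orthogonal to the vanishing sphere, and they extend across the general point of the hyperplane. By Hartogs' theorem, $\varpi$ and $\varpi(\tau-A\log q)$ are holomorphic on $\{|q|<\epsilon\}\times U$. Their periodicity is inherited from the initial tube, and $\varpi$ has no zeros once $\epsilon$ is small.
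\end{proof}

\section{Orbi-conifold transitions and their mirrors}\label{sec:proof}

We now prove Theorem \ref{thm:main}. Fix $G$, and take $H$, $\Gamma$, the marking and the type from Proposition \ref{prop:class}. That proposition gives part (1).

\subsection{The orbifolded conifold and its resolution}
Use the family of Theorem \ref{thm:family}, and let $O'$ be the fiber over a point of $\cB_H$. By Proposition \ref{prop:special}(1), $\zeta_i\zeta_j'=1$ holds there exactly for $(i,j)\in\Gamma$. So $O'$ is a fiber product whose common singular fibers are of types $\mathrm I_{a_s}\times\mathrm I_{b_s}$, for $s=1,\dots,r$.

Near the $s$-th of these, the Weierstrass family is $\xi\eta=\prod_{i\in\cI_s}(t+\zeta_i)$. Group the factors according to the parts of $\mathbf k_s$. Blow up only the ideals generated by $\xi$ and the product of an initial set of groups. The resulting flat family has local equations $\xi\eta=\prod(t+\zeta_i)$, each product being over one group. At our point these become $\xi\eta=t^k$ after centering $t$, one for each part $k$. Where the $\zeta_i$ are distinct, the surface is unchanged.

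Do the same for the second surface and take fiber products. The fiber at our point is an orbifolded conifold $O$ of the required type, with a crepant morphism $O'\to O$. A general disc through the point gives a degeneration of Schoen threefolds $\tilde O$ to $O$. It is projective, because $O$ is projective and $H^2(\cO_O)=0$.

A projective crepant resolution $\hat G$ deforms to a small resolution of $G'$, which is a flop of a general $X$ along some of the $C_{ij}$. Apply Proposition \ref{prop:special}(2) to an ample class of $\hat G$, for which no $C_{ij}$ is contracted. It shows that $\tilde O$ is mirror to $\hat G$, with mirror map $\tau$. This proves part (2).

Suppose that all $a_s,b_s\geq2$. Each node of $O'$ then lies on a smooth divisor that is a product of two fiber components. As in \cite{Sch}, blowing these up successively gives a projective small resolution $\hat O\to O'$. It is a crepant resolution of $O$. Conversely, suppose that $O$ has a projective crepant resolution. By (C4), a projective $\mathbb Q$-factorialization of $O'$ is smooth. By (C2), an ample class on it gives a relation among the vanishing cycles with all coefficients nonzero. Proposition \ref{prop:special}(1) and Lemma \ref{lem:blocks} then force all $a_s,b_s\geq2$. Together with Proposition \ref{prop:smooth}, this proves part (3).

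By Proposition \ref{prop:smooth}, the smoothing $\tilde G$ has the stated Hodge numbers. It is deformation equivalent to the threefold $Y$ that Lemma \ref{lem:GW}(2) attaches to $H$. By Proposition \ref{prop:special}(2), $\hat O$ is mirror to $\tilde G$, with mirror map $\tau|_{\cB_H}$. This proves part (4).

\subsection{The opposite direction}
For part (5) we apply Proposition \ref{prop:special} again, this time to Batyrev's mirror of the anticanonical hypersurface in $Z\times Z'$. Let $\Delta$ be the polygon of $-K_Z$. Its boundary consists of $n$ unit edges $e$.

\emph{Step 1: the toric hypersurface.} Let $\psi$ be strictly convex for the triangulation of $\Delta$ by the $n$ triangles at the origin. Define heights on the lattice points of $\Delta\times\Delta'$ by $w(0,0)=0$ and otherwise
$$w(v,v')=2w_0+\psi(v)+\psi'(v')+\eta(v,v').$$
Here $w_0$ is large, and $\eta$ is small, generic and supported where $v=0$ or $v'=0$. Rescale so that all these data are integral. The induced subdivision is a cone over a subdivision of the boundary. Each boundary prism, the product of a triangle and a unit edge, is cut into a unimodular tetrahedron and a pyramid of height one over a unit square $e\times e'$.

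Let $\bar X^\dagger$ be a general anticanonical hypersurface in the toric fourfold with this fan. As $Z\times Z'$ is smooth, the edges of the polar polytope have length one. So $\bar X^\dagger$ has exactly one node for each square. A regular choice of diagonals gives a smooth toric fourfold $T^\dagger$ and a small resolution $X^\dagger$, with exceptional curves $C_{ee'}$, no two proportional. The class $A^\dagger=\sum w(m)D_m$ comes from an ample class on $\bar X^\dagger$. By Batyrev's formulas \cite{Ba}, $H^2(T^\dagger)\to H^2(X^\dagger)$ is onto, and $X^\dagger$ has the exchanged Hodge numbers of the hypersurfaces
\begin{equation}\label{eq:hyp}
\Big\{1=\sum_{m\neq0}q^{w(m)}e^{\theta_m}x^m\Big\}\subset Z\times Z'.
\end{equation}
The anticanonical hypersurfaces form a complete family with one-nodal degenerations. The compact torus bounds in $Z\times Z'$, so it is a tube over a $3$-cycle, and $\varpi$ is a period. Thus Proposition \ref{prop:toric} applies.

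\emph{Step 2: \eqref{eq:hyp} is a mirror family for $(X^\dagger,A^\dagger)$.} The series $\varpi$ and $\varpi\tau$ involve only classes $\beta$ with at most one negative $D_m\cdot\beta$. Every height function $\tilde w$ near $w$ extends to a convex homogeneous function. Hence $\sum\tilde w(m)D_m\cdot\beta\geq0$ for these classes, and so $\|\beta\|\le c\,A^\dagger\cdot\beta$. This gives $\varpi=1+O(q)$ and $\tau=A^\dagger\log q+\bar\theta+O(q)$ on all of $U$.

To check condition (a), consider the toric degeneration of $Z\times Z'$ defined by $w$. At $q=0$ the hypersurface is transverse to the stratum of every cell that is a simplex or a pyramid. It is transverse to the stratum of the square $e\times e'$ unless $e^{\bar\theta\cdot C_{ee'}}=1$. In that case the restricted equation $\phi$ has a single node. Transversality is an open condition, so singular points of nearby fibers lie close to these nodes.

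Near such a node the degeneration is $(\C^\times)^2\times\{u_1u_2=q^ku_0\}$ for some $k>0$. Here $u_1,u_2$ correspond to the apexes of the two boundary pyramids over the square, and $u_0$ to the origin. Solving \eqref{eq:hyp} gives $u_0=\phi+O(u_1,u_2,q)$. By the Morse lemma in $u_1,u_2$, the hypersurface becomes $\tilde u_1\tilde u_2=q^k(\phi+O(q))$. The critical value of $\phi$ is a unit times $e^{\bar\theta\cdot C_{ee'}}-1$. This is condition (a).

\emph{Step 3: the transition of $X^\dagger$.} The threefold $\bar X^\dagger$ is birational to $\{\Phi+\Phi'=1\}$, where $\Phi$ is a general Laurent polynomial whose exponents are the rays of $Z$. The level sets of $\Phi$ form a rational elliptic surface. Its fiber at infinity is a toric boundary of type $\mathrm I_n$, whose nodes are indexed by the edges $e$. So $\bar X^\dagger$ is birational to a fiber product $O^\dagger$ with one common singular fiber $\mathrm I_n\times\mathrm I_{n'}$. Near the node $(e,e')$ the fiber product is $u_1u_2=\kappa\,u_1'u_2'$ in toric coordinates, with $\kappa$ a unit. Regarding $\kappa$ as a coordinate gives the toric chart of the cone over $e\times e'$. Hence the birational map is an isomorphism near the nodes.

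Now return to the family of Theorem \ref{thm:family}. Its fiber at $\theta=0$ also has a common fiber $\mathrm I_n\times\mathrm I_{n'}$, and it lies over the closure of $\cB_H$. So $\hat O$ is, up to deformation, a smoothing of the threefold obtained from this fiber by resolving the nodes in $\Gamma$. By (C2) an ample class of $\hat O$ gives a relatively ample class on this partial resolution, which is therefore projective.

In Lemma \ref{lem:surfaces}, let the common value of the $\zeta_i$ tend to $0$. The surface keeps its $\mathrm I_n$ fiber. After absorbing the powers of $q$ in the constants, it becomes
$$xy=y^2+x^3+c_3t^3y\qquad\text{or}\qquad xy=y^2+x(x+\gamma_1t^2)(x+\gamma_2t^2).$$
In the first case put $x_1=y/x$ and $x_2=x^2/y$. In the second put $x_1=y/(x+\gamma_2t^2)$ and $x_2=x/x_1$. We obtain
$$1=x_1+x_2+\frac{c_3t^3}{x_1x_2}\qquad\text{or}\qquad1=x_1+\frac{\gamma_1t^2}{x_1}+x_2+\frac{\gamma_2t^2}{x_2},$$
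which is the pencil $\Phi=1/t$. Thus the fiber at $\theta=0$ is joined to $O^\dagger$ by an equisingular family of fiber products. This numbers the edges $e$ and $e'$ by the indices $i$ and $j$.

Carry the partial resolution along this family, and then across the birational map. We get projective partial resolutions $O^\dagger_\Gamma$ and $\bar X^\dagger_\Gamma$. They are related by flops away from their nodes. By (C1) and (C4), $\bar X_\Gamma^\dagger$ has a smoothing $Y^\dagger$ that is obtained from $\hat O$ by a deformation and flops. Let $H^\dagger\in H^2(X^\dagger)$ come from an ample class on $\bar X^\dagger_\Gamma$. It vanishes exactly on the exceptional curves indexed by the complement of $\Gamma$. By Proposition \ref{prop:special}, any projective small resolution of a hypersurface \eqref{eq:hyp} over $\cB_{H^\dagger}$ is mirror to $Y^\dagger$.

\emph{Step 4: the nodal hypersurfaces.} Take general constants $\alpha_v,\phi_v$ and put
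$$\alpha=\sum_{v\in\partial\Delta}q^{w(v,0)}\alpha_vx^v,\qquad\phi=\sum_{v\in\partial\Delta}q^{w_0+\psi(v)}\phi_vx^v.$$
Define $\alpha'$ and $\phi'$ likewise. Since $w(v,0)+w(0,v')>w(v,v')$, the hypersurface
$$V=\{(1-\alpha)(1-\alpha')=\phi\phi'\}$$
belongs to the family \eqref{eq:hyp}. Choose the logarithms of its coefficients so that all $\bar\theta\cdot C_{ee'}$ tend to $0$ with $q$. Its coefficient matrix is a general matrix of rank two. So $V$ is the image in $Z\times Z'$ of a general Schoen threefold, and it has a node at each of the $nn'$ pairs of base points. Hence $\tau\cdot C_{ee'}=0$ for all $e,e'$, and $V$ lies over the closure of $\cB_{H^\dagger}$.

At the node belonging to $e\times e'$, the two terms of $\phi$ at the ends of $e$ dominate the others. So $e$ depends only on the first base point, and likewise $e'$ only on the second. We number the base points accordingly; this is a marking. The threefold $G'$ for this marking is a projective partial resolution of $V$, which resolves the nodes outside $\Gamma$. The nearby hypersurfaces over $\cB_{H^\dagger}$ keep exactly these nodes. Resolving them in the same way gives smoothings of $G'$. By (C1) and Proposition \ref{prop:smooth}, these are deformation equivalent to $\tilde G$. So $\tilde G$ is mirror to $Y^\dagger$. This proves part (5) and completes the proof of Theorem \ref{thm:main}. \qed

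\end{document}
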